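\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MProx}{MProx}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[The size of multiply Xiong chaotic sets]{The Hausdorff measure and the entropy of multiply Xiong chaotic sets}
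\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the full shift and the Gauss system have a multiply Xiong chaotic set of positive Hausdorff $\omega$-measure if and only if $\omega(r)/r\to\infty$. We then dispense with the symbolic structure. In a topologically weakly mixing system, each multiply proximal cell contains a multiply Xiong chaotic set whose Bowen entropy is everywhere at least that of any fully supported ergodic measure. A local version holds in every system of positive entropy. We also characterize the systems that have a multiply Xiong chaotic set with full Hausdorff dimension everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\rho)$ be a compact metric space with at least two points. We call $(X,T)$ a \emph{topological system} if $T\colon X\to X$ is continuous, and a \emph{Borel system} if $T$ is Borel measurable. A set is \emph{scrambled} if the distance between the orbits of any two distinct points of it has lower limit zero and positive upper limit. This paper asks how large a set can be when it is chaotic in a much stronger sense.

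Xiong and Yang \cite{XY} found that weak mixing produces sets on which the iterates of $T$ approximate every continuous map. Versions for several iterates at once were studied in \cite{HLYZ,LLX}. We use the following form of the definition. Let $\cP$ be the set of integer polynomials with zero constant term and positive leading coefficient, and let $\cL=\{n,2n,3n,\dotsc\}\subset\cP$. Let $\cJ\subset\cP$ be non-empty and let $Z\subset X$ be closed and non-empty. A set $C$ with at least two points is \emph{Xiong chaotic along $\cJ$ with targets in $Z$} if, whenever $A\subset C$, the polynomials $p_1,\dotsc,p_d\in\cJ$ are distinct and $g_1,\dotsc,g_d\colon A\to Z$ are continuous, some increasing sequence $(q_k)$ satisfies
\[
\lim_{k\to\infty}T^{p_j(q_k)}x=g_j(x)\qquad(x\in A,\ 1\le j\le d).
\]
We do not mention $Z$ when $Z=X$. The case $\cJ=\{n\}$ gives the \emph{Xiong chaotic} sets, and $\cJ=\cL$ gives the \emph{multiply Xiong chaotic} sets. The \emph{multiply proximal cell} of $z\in X$ is
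\[
\MProx(z,T)=\Bigl\{x\colon \liminf_{n\to\infty}\max_{1\le j\le d}\rho(T^{jn}x,T^{jn}z)=0\text{ for all }d\ge1\Bigr\}.
\]
A set $C$ has \emph{full Hausdorff dimension everywhere} if $\dimh(C\cap U)=\dimh X$ for all non-empty open sets $U$. Full entropy everywhere is defined in the same way, with Bowen's entropy $h^B$ in place of $\dimh$.

Xiong \cite{X95} constructed a Xiong chaotic set with full Hausdorff dimension everywhere in the full shift, and Liu and Li \cite{LL} constructed a scrambled set of dimension one for the Gauss map. Li, L\"u and Xiao \cite{LLX} proved that, in both systems, every multiply proximal cell contains a multiply Xiong chaotic set with full Hausdorff dimension everywhere. Full entropy everywhere was obtained for positively expansive systems with specification by Lau and Shu, and in the multiple setting by Xiao; see the account in \cite{Z}. Recently Zhang \cite{Z} treated Xiong chaotic sets in subshifts where every word can be extended, by a fixed number of symbols, into a collection with a specification property. In these works the chaotic set is built by concatenating prescribed words or orbit segments.

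Our first result finds the exact threshold for the two systems of \cite{LLX}. We write $\cH^\omega$ for the Hausdorff measure with gauge function $\omega$. The full shift on $N$ symbols carries the metric in which a cylinder of length $k$ has diameter $N^{-k}$. The Gauss system is the map $x\mapsto 1/x \bmod 1$ on the irrational numbers in $[0,1]$.

\begin{thm}\label{thm:gauge}
Let $(X,T)$ be the full shift on $N\ge2$ symbols or the Gauss system. For a gauge function $\omega$, the following are equivalent.
\begin{enumerate}
\item $\omega(r)/r\to\infty$ as $r\to0$.
\item Some Xiong chaotic set, measurable or not, has positive $\cH^\omega$-measure.
\item For every $z\in X$, the cell $\MProx(z,T)$ contains a $\sigma$-compact set $C$, Xiong chaotic along $\cP$, such that $\cH^\omega$ is not $\sigma$-finite on $C\cap U$ for any non-empty open set $U$.
\end{enumerate}
\end{thm}

A gauge equal to $r\log(1/r)$ near zero already gives both main theorems of \cite{LLX}. The existence statement needs only a weakly mixing measure.

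\begin{thm}\label{thm:wm}
Let $(X,T)$ be a Borel system and $\Omega$ a non-empty countable family of gauge functions. Suppose that for each $\omega\in\Omega$ there is a weakly mixing invariant measure $\mu_\omega$ with full support such that $\mu_\omega(B(x,r))=o(\omega(r))$ as $r\to0$ for $\mu_\omega$-a.e.\ $x$. Then for every $z\in X$, the cell $\MProx(z,T)$ contains a $\sigma$-compact set $C$, Xiong chaotic along $\cP$, such that $\cH^\omega$ is not $\sigma$-finite on $C\cap U$ for any $\omega\in\Omega$ and any non-empty open set $U$.
\end{thm}

This gives full Hausdorff dimension everywhere for all $\beta$-transformations and all ergodic toral automorphisms. It does so also for weakly mixing interval exchange transformations, which have zero entropy.

A system with a Xiong chaotic set is topologically weakly mixing, but it need not carry a non-trivial weakly mixing measure. Our main result shows that, for entropy, this necessary topological condition suffices.

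\begin{thm}\label{thm:top}
Let $(X,T)$ be a topologically weakly mixing topological system, and suppose that
\[
h_*=\sup\{h_\mu(T)\colon \mu\text{ is ergodic and }\supp\mu=X\}>0.
\]
Then for every $z\in X$, the cell $\MProx(z,T)$ contains a $\sigma$-compact multiply Xiong chaotic set $C$ with $h^B(C\cap U)\ge h_*$ for every non-empty open set $U$.
\end{thm}

\begin{cor}\label{cor:full}
Let $(X,T)$ be a topological system of positive entropy satisfying one of the following conditions.
\begin{enumerate}
\item It is minimal and topologically weakly mixing.
\item It is topologically weakly mixing and has a fully supported ergodic measure of maximal entropy.
\item It has non-uniform specification, that is, specification with sublinear gaps.
\end{enumerate}
Then every multiply proximal cell contains a multiply Xiong chaotic set with full entropy everywhere. If $X$ is a one-sided subshift, this set has full Hausdorff dimension everywhere.
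\end{cor}

No expansiveness is assumed. Case (3) contains the results of Lau, Shu and Xiao quoted above. The subshifts of \cite{Z} allow words to be joined with bounded gaps, so they have a fully supported ergodic measure of maximal entropy \cite{CT}; the weakly mixing ones therefore fall under case (2). Example~\ref{ex} shows that neither ergodicity nor full support can be dropped from the definition of $h_*$, and that case (3) fails for linear gaps of arbitrarily small slope.

Without any mixing assumption, the targets have to be restricted. Positive entropy yields local Xiong chaos \cite{BH} and local multiple Xiong chaos \cite{HLYZ}. For systems of finite entropy, Fang, Huang, Yi and Zhang \cite{FHYZ} obtained scrambled sets of positive Bowen entropy under the continuum hypothesis. The next theorem needs neither finite entropy nor the continuum hypothesis.

\begin{thm}\label{thm:local}
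Let $(X,T)$ be a topological system and $\mu$ an ergodic measure with $h_\mu(T)>0$. For $\mu$-a.e.\ $x$ there are a closed set $Z_x\ni x$ and a $\sigma$-compact set $C_x\subset Z_x\cap\MProx(x,T)$, Xiong chaotic along $\cP$ with targets in $Z_x$, such that $h^B(C_x\cap U)=h_\mu(T)$ for every open set $U$ meeting $Z_x$.
\end{thm}

The sets $C_x$ are scrambled. Hence positive topological entropy always equals the supremum of the Bowen entropies of $\sigma$-compact scrambled sets.

All these results rest on one notion. A Borel probability measure $\nu$, not necessarily invariant, is \emph{spreading} if there is an increasing sequence $(n_k)$ with the following property: for any non-empty open sets $U_1,\dotsc,U_d$ there is $c>0$ such that
\[
\liminf_{k\to\infty}\nu\bigl(B\cap T^{-n_k}U_1\cap\dotsb\cap T^{-dn_k}U_d\bigr)\ge c\,\nu(B)\quad\text{for all Borel sets }B.
\]
This is a one-sided version of R\'enyi's mixing sequences of sets \cite{Re}. It describes the possible dimensions exactly. Write $\dim^*\nu$ for the least Hausdorff dimension of a Borel set carrying $\nu$.

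\begin{thm}\label{thm:crit}
Let $(X,T)$ be a Borel system.
\begin{enumerate}
\item If $\nu$ is spreading and $\dim^*\nu>0$, then every multiply proximal cell contains a $\sigma$-compact multiply Xiong chaotic set $C$ with $\dimh(C\cap U)\ge\dim^*(\nu|_U)$ for all open sets $U$.
\item If $C$ is any multiply Xiong chaotic set with $\dimh C>0$, then some spreading measure $\nu$ satisfies $\dim^*(\nu|_U)\ge\dimh(C\cap U)$ for all open sets $U$.
\end{enumerate}
\end{thm}

Thus, if $\dimh X>0$, a multiply Xiong chaotic set with full Hausdorff dimension everywhere exists if and only if some spreading measure has full dimension on every non-empty open set. In that case every multiply proximal cell contains such a set.

From \cite{X95,LLX} we keep the idea of running through all maps between finite sets. Instead of inserting words, we condition a measure repeatedly; this is in the spirit of Wik's large Kronecker sets \cite{W}. The combination of conditional measures with multiple recurrence in Theorem~\ref{thm:local} follows \cite{HLYZ}.

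Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:spread} contains the basic construction and the proof of Theorem~\ref{thm:crit}. Theorems~\ref{thm:gauge} and~\ref{thm:wm} are proved in Section~\ref{sec:wm}, Theorem~\ref{thm:top} and its corollary in Section~\ref{sec:top}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:pre}

We write $M(X)$ for the space of Borel probability measures on $X$ with the weak$^*$ topology, and $\nu(\cdot\,|\,E)$ for the normalized restriction of $\nu$ to $E$. Partitions are finite and Borel. A base always means a countable base of non-empty open sets.

\subsection{Hausdorff measure and Bowen entropy}
Let $B(x,r)$ be the closed ball. For continuous $T$, put
\[
B_n(x,\varepsilon)=\{y\colon\rho(T^tx,T^ty)\le\varepsilon\text{ for }0\le t<n\}.
\]
A \emph{gauge function} is a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The measure $\cH^\omega$ is defined by the sums $\sum_i\omega(\diam A_i)$ over fine covers.

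Let $h^B(A,\varepsilon)$ be the infimum of those $s>0$ for which $A$ has covers by sets $B_{n_i}(x_i,\varepsilon)$ with $\sum_ie^{-sn_i}$ arbitrarily small. The \emph{Bowen entropy} of $A$ is $h^B(A)=\lim_{\varepsilon\to0}h^B(A,\varepsilon)$. Bowen \cite{Bo} showed that $h^B(X)=\htop(T)$, and that the set of generic points of an ergodic measure $\mu$ has entropy $h_\mu(T)$. In a one-sided subshift on $N$ symbols, $h^B(A)=\dimh A\cdot\log N$.

We call $\nu\in M(X)$ \emph{$\omega$-diffuse} if
\[
\sup_{x\in\supp\nu}\nu(B(x,r))=o(\omega(r))\qquad(r\to0).
\]
For continuous $T$ and $s>0$, we call $\nu$ \emph{dynamically $s$-diffuse} if, for some $\varepsilon>0$,
\[
\sup_{x\in X}\nu(B_n(x,\varepsilon))=o(e^{-sn})\qquad(n\to\infty).
\]
In both cases $\nu$ has no atoms.

\begin{lem}\label{lem:diffuse}
Let $\nu\in M(X)$.
\begin{enumerate}
\item If $\nu$ is $\omega$-diffuse, then $\cH^\omega$ is not $\sigma$-finite on $\supp\nu$. If $\nu$ is dynamically $s$-diffuse, then $h^B(\supp\nu)\ge s$.
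\item If $\nu(B(x,r))=o(\omega(r))$ for all $x$ in a Borel set $A$ with $\nu(A)>0$, then $\nu(\cdot\,|\,E)$ is $\omega$-diffuse for some compact $E\subset A$ with $\nu(E)>0$.
\item If $U$ is open and $0<s<\dim^*(\nu|_U)$, then $\nu(B(x,r))=o(r^s)$ on a subset of $U$ of positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the mass distribution principle: sets of finite $\cH^\omega$-measure, respectively of entropy less than $s$, are $\nu$-null. Part (2) follows from Egorov's theorem and inner regularity. For (3), the $5r$-covering lemma shows that the Borel set where $\limsup_{r\to0}\nu(B(x,r))/r^s>0$ has dimension at most $s$. So this set cannot carry $\nu|_U$.
\end{proof}

We also use Frostman's lemma in compact metric spaces \cite{Ho}: if $A$ is Borel and $0<s<\dimh A$, then some $\nu\in M(X)$ with $\supp\nu\subset A$ satisfies $\sup_x\nu(B(x,r))=O(r^s)$.

\subsection{Ergodic theory}
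The following results, and the facts on entropy below, extend to non-invertible maps by passing to the natural extension.

\begin{thm}[\cite{Be,BL}]\label{thm:poly}
Let $\mu$ be an invariant probability measure and let $p_1,\dotsc,p_d\in\cP$ be distinct.
\begin{enumerate}
\item If $\mu$ is weakly mixing and $B,U_1,\dotsc,U_d$ are Borel sets, then $\mu(B\cap\bigcap_jT^{-p_j(n)}U_j)$ tends to $\mu(B)\prod_j\mu(U_j)$ along a set of $n$ of density one.
\item If $\mu(E)>0$, then $\limsup_{n}\mu(E\cap\bigcap_jT^{-p_j(n)}E)>0$.
\end{enumerate}
\end{thm}

Let $(X,T)$ be a topological system and $\mu$ an ergodic measure. Let $\Pi$ be the Pinsker $\sigma$-algebra and $\mu=\int\mu_x\,d\mu(x)$ the disintegration over $\Pi$. Then $T^{-1}\Pi=\Pi$ modulo $\mu$, so $\E(f\circ T|\Pi)=\E(f|\Pi)\circ T$. For a partition $\alpha$, write $\alpha_n=\bigvee_{t<n}T^{-t}\alpha$. By the Rokhlin--Sinai theorem, the tail $\sigma$-algebra of $\alpha$ lies in $\Pi$. The conditional Shannon--McMillan--Breiman theorem gives
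\begin{equation}\label{eq:smb}
-\tfrac1n\log\mu_x(\alpha_n(x))\to h_\mu(T,\alpha|\Pi)=h_\mu(T,\alpha)\quad\text{for a.e. }x.
\end{equation}
See \cite{Do,Gl03} for these facts. The next two lemmas are forms of known results, namely mixing of all orders relative to $\Pi$ and the Brin--Katok estimate \cite{BK} on fibres. We include their short proofs.

\begin{lem}\label{lem:relmix}
Let $f_0,\dotsc,f_d$ be bounded measurable functions. As $t_1$ and all differences $t_{j+1}-t_j$ tend to infinity,
\[
\Bigl\|\E\Bigl(f_0\prod_{j=1}^df_j\circ T^{t_j}\Big|\Pi\Bigr)-\E(f_0|\Pi)\prod_{j=1}^d\E(f_j|\Pi)\circ T^{t_j}\Bigr\|_1\to0.
\]
\end{lem}

\begin{proof}
We may assume that all $f_j$ are bounded by $1$ and measurable with respect to one partition $\alpha$. By Krieger's theorem, $\Pi$ has a finite generator $\beta$. As $\beta$ has zero entropy, $\Pi=\bigvee_{i\ge t}T^{-i}\beta$ for every $t$. Hence the $\sigma$-algebras $\mathcal T_t=\bigvee_{i\ge t}T^{-i}(\alpha\vee\beta)$ decrease to $\Pi$. The function $g=\prod_{j\ge1}f_j\circ T^{t_j}$ is $\mathcal T_{t_1}$-measurable, so
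\[
\|\E(f_0g|\Pi)-\E(f_0|\Pi)\E(g|\Pi)\|_1\le\|\E(f_0|\mathcal T_{t_1})-\E(f_0|\Pi)\|_1\to0
\]
by the martingale theorem. Since $\E(g|\Pi)=\E(f_1\prod_{j\ge2}f_j\circ T^{t_j-t_1}|\Pi)\circ T^{t_1}$, induction on $d$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:bk}
Let $0<s<h_\mu(T)$. There are $\varepsilon>0$ and Borel sets $H_M$, increasing to a set of full measure, such that for a.e.\ $x$,
\[
\mu_x(H_M\cap B_n(y,\varepsilon))\le e^{-sn}\qquad\text{for all }y\in X\text{ and }n\ge M\ge1.
\]
\end{lem}

\begin{proof}
Choose a partition $\alpha$ with $\mu$-null boundaries and $h=h_\mu(T,\alpha)>s$. Choose $\delta>0$ with $\delta(1+\log\#\alpha)<h-s$. For small $\varepsilon$, the set $D=\{x\colon\rho(x,X\setminus\alpha(x))\le2\varepsilon\}$ has measure less than $\delta$. Let $H_M$ consist of the points $x$ such that, for all $n\ge M$,
\[
\#\{t<n\colon T^tx\in D\}\le\delta n\quad\text{and}\quad\mu_x(\alpha_n(x))\le e^{-(h-\delta)n}.
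\]
By the ergodic theorem and \eqref{eq:smb}, these sets increase to a set of full measure.

Let $n\ge M$. If $B_n(y,\varepsilon)$ contains a point $x'\in H_M$, it lies in $B_n(x',2\varepsilon)$, and so it meets at most $(\#\alpha)^{\delta n}$ atoms of $\alpha_n$. For a.e.\ $x$ we have $\mu_{x'}=\mu_x$ for $\mu_x$-a.e.\ $x'$. Hence each atom $P$ satisfies $\mu_x(P\cap H_M)\le e^{-(h-\delta)n}$. Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{Nilsystems and distal systems}
The following four facts are used only in Section~\ref{sec:top}.
\begin{enumerate}
\item[(N1)] Let $(X,\mu,T)$ be invertible and ergodic, and let $d\ge1$. There is a measurable factor $\pi\colon X\to Y$, where $(Y,S)$ is a topological inverse limit of minimal nilsystems with its unique invariant measure $\eta$, such that for all bounded measurable $f_0,\dotsc,f_d$ the difference
\[
\int\prod_{j=0}^df_j\circ T^{jn}\,d\mu-\int\prod_{j=0}^d\E(f_j|Y)\circ S^{jn}\,d\eta
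\]
tends to zero along a set of density one. See \cite{HK}, \cite[Section 4]{BHK} and \cite{HKbook}.
\item[(N2)] An action of $\mathbb Z^k$ by translations on a nilmanifold is distal, and each orbit closure is minimal and uniquely ergodic \cite{Le}. These properties pass to inverse limits.
\item[(N3)] If $\Lambda\to Y$ is a factor map between minimal distal $\mathbb Z^k$-systems, there is a continuous equivariant map $Y\to M(\Lambda)$, $w\mapsto\lambda_w$, with $\lambda_w$ carried by the fibre over $w$ \cite{Gl75}.
\item[(N4)] If $X$ is topologically weakly mixing and $Y$ is minimal and distal, then the only closed invariant subset of $X\times Y$ projecting onto both factors is $X\times Y$ \cite{Fu}.
\end{enumerate}

\section{Multiply Xiong chaotic sets and spreading measures}\label{sec:spread}

In this section $(X,T)$ is a Borel system.

\subsection{Spreading measures}
Fix $\cJ\subset\cP$ and a closed target set $Z$. Give $X^{\cJ}$ a compatible metric $\rho_{\cJ}$, and define
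\[
F_n\colon X\to X^{\cJ},\qquad F_n(x)=(T^{p(n)}x)_{p\in\cJ},
\]
where $T^{p(n)}$ is read as the identity if $p(n)<0$. A \emph{box} is a non-empty product of open sets that restricts only finitely many coordinates.

We say that $\nu$ is \emph{spreading for $(\cJ,Z)$ along $(n_k)$} if for each open set $V$ meeting $Z^{\cJ}$ there is $c>0$ with
\begin{equation}\label{eq:spread}
\liminf_{k\to\infty}\int_{F_{n_k}^{-1}V}\varphi\,d\nu\ge c\int\varphi\,d\nu\qquad\text{for all }0\le\varphi\in L^1(\nu).
\end{equation}
Both sides are continuous in $\varphi\in L^1(\nu)$, and the left side is superadditive. So it suffices to check \eqref{eq:spread} for the indicators of the sets in a generating algebra, or for a dense set of non-negative continuous functions. In particular, for $(\cL,X)$ this is the definition in the introduction. The property passes to subsequences and to absolutely continuous probability measures.

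A \emph{scale} is a sequence $(\Psi_n)_{n\ge n_0}$ of upper semicontinuous functions $M(X)\to[0,\infty)$ such that $\sigma'\le b\sigma$ implies $\Psi_n(\sigma')\le b\Psi_n(\sigma)$. For a compact set $E$, a gauge $\omega$ and $s,\varepsilon>0$, the formulas
\begin{align}
\Phi_n(\sigma)&=\sup\bigl\{\sigma(B(x,r))/\omega(r)\colon x\in E,\ 2^{-n-1}\le r\le2^{-n}\bigr\},\label{eq:scale1}\\
\Phi_n(\sigma)&=e^{sn}\sup_{x\in X}\sigma(B_n(x,\varepsilon))\label{eq:scale2}
\end{align}
define scales, the second when $T$ is continuous. Indeed, the parameters range over compact sets, and the measure of a closed ball is jointly upper semicontinuous in the measure, the centre and the radius.

A measure $\sigma$ is \emph{good} for the scale $(\Psi_n)$ if $\Psi_n(\sigma)<1$ for all $n\ge n_0$ and $\Psi_n(\sigma)\to0$.

\begin{lem}\label{lem:good}
If $\sigma$ is good, $\sigma_k\to\sigma$ and $\sigma_k\le b\sigma$ for a constant $b$, then $\sigma_k$ is good for all large $k$.
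\end{lem}

\begin{proof}
We have $\Psi_n(\sigma_k)\le b\Psi_n(\sigma)$, which tends to zero and is less than $1$ for all but finitely many $n$. Upper semicontinuity handles the remaining $n$.
\end{proof}

\begin{lem}\label{lem:cond}
Let $\sigma\in M(X)$ and $c>0$. Let $G_k$ be Borel sets with $\liminf_k\sigma(B\cap G_k)\ge c\,\sigma(B)$ for all Borel sets $B$. Then, for large $k$, there are $\sigma_k\in M(X)$ with
\[
\supp\sigma_k\subset G_k,\qquad\sigma_k\le(2/c)\,\sigma,\qquad\sigma_k\to\sigma.
\]
\end{lem}

\begin{proof}
Fix a partition $\cQ$. For large $k$, each $Q\in\cQ$ of positive measure contains a compact set $L_Q\subset G_k$ with $\sigma(L_Q)\ge c\,\sigma(Q)/2$. Put $\sigma_k=\sum_Q\sigma(Q)\,\sigma(\cdot\,|\,L_Q)$. This measure has the first two properties and agrees with $\sigma$ on $\cQ$. Now let $\cQ$ depend on $k$, with mesh tending to zero slowly enough.
\end{proof}

\subsection{Construction of the chaotic set}

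\begin{prop}\label{prop:main}
Let $\nu_1,\nu_2,\dotsc$ be spreading for $(\cJ,Z)$ along a common sequence $(n_k)$. Suppose that each $\nu_i$ is $\omega_i$-diffuse or dynamically $s_i$-diffuse. Let $z\in X$ be such that $(F_{n_k}z)$ has a limit point in $Z^{\cJ}$; this is automatic if $Z=X$. Then there are measures $\lambda_i$, each diffuse in the same sense as $\nu_i$, with $\supp\lambda_i\subset\supp\nu_i$, such that
\[
C=\bigcup_i\supp\lambda_i
\]
is Xiong chaotic along $\cJ$ with targets in $Z$. If $\cL\subset\cJ$, then $C\subset\MProx(z,T)$.
\end{prop}

\begin{proof}
After passing to a subsequence, we may assume that $F_{n_k}z\to\zeta\in Z^{\cJ}$. For each $i$, let $(\Phi^i_n)$ be the scale \eqref{eq:scale1} with $E=\supp\nu_i$, or the scale \eqref{eq:scale2}, so that $\Phi^i_n(\nu_i)\to0$. Choose positive numbers $t^i_n$, tending to infinity with $n$, such that $\nu_i$ is good for the scale $\Psi^i_n=t^i_n\Phi^i_n$.

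For $m\ge1$, fix a partition $\cQ_m$ of mesh less than $1/m$ and a finite $1/m$-dense subset $\Gamma_m$ of $Z^{\cJ}$. A \emph{task of level $m$} is a map $X\to\Gamma_m$ that is constant on each atom of $\cQ_m$. Each level has finitely many tasks. List all tasks as $u_1,u_2,\dotsc$, with non-decreasing levels $m_1\le m_2\le\dotsb$, and put
\[
G_{r,k}=\{x\colon\rho_{\cJ}(F_{n_k}x,u_r(x))<1/m_r\}.
\]
Apply \eqref{eq:spread} on each atom of $\cQ_{m_r}$. This shows that, for fixed $r$, the sets $G_{r,k}$ satisfy the hypothesis of Lemma~\ref{lem:cond} for every $\sigma\in M(X)$ with $\sigma\ll\nu_i$.

Set $\sigma_{i,i-1}=\nu_i$ and $W_{i,i-1}=M(X)$. By induction on $r$ we choose integers $k_1<k_2<\dotsb$ and, for $i\le r$, measures $\sigma_{i,r}$ with closed neighbourhoods $W_{i,r}$ such that:
\begin{enumerate}
\item[(a)] $\sigma_{i,r}$ is good for $(\Psi^i_n)$, and $\sigma_{i,r}\ll\sigma_{i,r-1}$;
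\item[(b)] $\supp\sigma_{i,r}\subset G_{r,k_r}$;
\item[(c)] $W_{i,r}\subset W_{i,r-1}$, and $\Psi^i_n<1$ on $W_{i,r}$ for $n\le r$.
\end{enumerate}
At step $r$, apply Lemma~\ref{lem:cond} to each $\sigma_{i,r-1}$ with $i\le r$ and to the sets $G_{r,k}$. For all large $k$, the resulting $r$ measures are good by Lemma~\ref{lem:good}, and they lie in the interiors of the respective sets $W_{i,r-1}$. Take such a $k>k_{r-1}$ as $k_r$. Upper semicontinuity then provides $W_{i,r}$.

Let $\lambda_i$ be a limit point of $(\sigma_{i,r})_r$. By (c), $\Phi^i_n(\lambda_i)<1/t^i_n$ for all $n$. By (a), the supports of the $\sigma_{i,r}$ decrease with $r$, so they all contain $\supp\lambda_i$. Hence $\supp\lambda_i\subset\supp\nu_i$ and $\lambda_i$ is diffuse as required. In particular $C$ is infinite. By (b), each $x\in C$ satisfies
\begin{equation}\label{eq:task}
\rho_{\cJ}(F_{n_{k_r}}x,u_r(x))<1/m_r\quad\text{for all large }r.
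\end{equation}

Let $A\subset C$ and let $g\colon A\to Z^{\cJ}$ be continuous. For each $Q\in\cQ_m$ meeting $A$, pick $a_Q\in Q\cap A$. Choose a task $u_{r(m)}$ of level $m$ whose value on each such $Q$ is within $1/m$ of $g(a_Q)$. By continuity, $u_{r(m)}\to g$ pointwise on $A$. By \eqref{eq:task}, the increasing sequence $q_m=n_{k_{r(m)}}$ satisfies $F_{q_m}\to g$ pointwise on $A$. Finitely many maps $g_j\colon A\to Z$ can be completed by constants to such a map $g$, so $C$ is Xiong chaotic along $\cJ$ with targets in $Z$.

Finally, take $A=C$ and $g\equiv\zeta$. Then $F_{q_m}x\to\zeta$ for all $x\in C$, and also $F_{q_m}z\to\zeta$. If $\cL\subset\cJ$, this gives $C\subset\MProx(z,T)$.
\end{proof}

\begin{remark}
The set $C$ even realizes every $g\colon A\to Z^{\cJ}$ that is a pointwise limit of continuous maps $g^t\colon A\to X^{\cJ}$. For $Q\in\cQ_m$ meeting $A$, let $t(Q)$ be the largest $t\le m$ with $\diam g^t(Q\cap A)<1/t$, or $1$ if there is none. Give the task on $Q$ a value in $\Gamma_m$ nearest to $g^{t(Q)}(a_Q)$. These tasks again converge to $g$ on $A$. When $T$ is continuous, no other maps can be limits of iterates.
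\end{remark}

\subsection{Proof of Theorem~\ref{thm:crit}}
Here $\cJ=\cL$ and $Z=X$. By countable stability of Hausdorff dimension, it suffices to treat the sets $U$ in a base.

(1) For each such $U$ and each rational $s\in(0,\dim^*(\nu|_U))$, Lemma~\ref{lem:diffuse} gives a compact set $E\subset U$ such that $\nu(\cdot\,|\,E)$ is $r^s$-diffuse. These countably many measures are spreading along the same sequence as $\nu$. Proposition~\ref{prop:main} and Lemma~\ref{lem:diffuse}(1) give the required set.

(2) We first enclose $C$ in a Borel set $\widehat C$ on which every non-atomic probability measure is spreading. Let $V_1,V_2,\dotsc$ be a base of boxes in $X^{\cL}$. Let $\mathcal O$ be the countable family of finite unions of sets from a base of $X$.

Let $O_1,\dotsc,O_k\in\mathcal O$ be pairwise disjoint. A map on $C\cap\bigcup_lO_l$ that is constant on each $O_l$ is continuous. So we can fix an increasing sequence $(q_t)$, depending on the tuple $(O_1,\dotsc,O_k)$, such that every $x\in C$ satisfies
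\begin{equation}\label{eq:hull}
l\le k\text{ and }x\in O_l\quad\Longrightarrow\quad F_{q_t}x\in V_l\text{ for all large }t.
\end{equation}
Let $\widehat C$ be the set of all $x\in X$ that satisfy \eqref{eq:hull} for every tuple. It is a Borel set containing $C$.

Let $\nu$ be non-atomic with $\nu(\widehat C)=1$, and let $(\cQ_k)$ be a refining sequence of partitions with mesh tending to zero. Fix $k$. In each $Q\in\cQ_k$ of positive measure, choose disjoint compact sets $K_{Q,1},\dotsc,K_{Q,k}$ with $\nu(K_{Q,l})>2^{-l-1}\nu(Q)$. The compact sets $\bigcup_QK_{Q,l}$, $l\le k$, have pairwise disjoint neighbourhoods $O_l\in\mathcal O$. By \eqref{eq:hull} and Fatou's lemma, there is $n_k>n_{k-1}$ with
\[
\nu(Q\cap F_{n_k}^{-1}V_l)\ge2^{-l-1}\nu(Q)\qquad(Q\in\cQ_k,\ l\le k).
\]
So \eqref{eq:spread} holds for $V=V_l$ and $c=2^{-l-1}$ on the algebra generated by the $\cQ_k$. Hence $\nu$ is spreading.

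For each basic $U$ and each rational $s\in(0,\dimh(C\cap U))$, take a Frostman measure of exponent $s$ supported in $\widehat C\cap U$. Let $\nu$ be a convex combination of all these measures with positive weights. It is non-atomic, hence spreading. By the mass distribution principle, $\dim^*(\nu|_U)\ge\dimh(C\cap U)$. \qed

\section{Multiply Xiong chaotic sets for weakly mixing measures}\label{sec:wm}

\subsection{Proof of Theorem~\ref{thm:wm}}
Fix a countable algebra $\mathcal A$ of Borel sets containing a base. There are countably many choices of $\omega\in\Omega$, distinct $p_1,\dotsc,p_d\in\cP$ and $B,U_1,\dotsc,U_d\in\mathcal A$. A finite intersection of sets of density one is infinite. So Theorem~\ref{thm:poly}(1) and a diagonal argument give one increasing sequence $(n_k)$ such that, for all these choices,
\[
\mu_\omega\Bigl(B\cap\bigcap_jT^{-p_j(n_k)}U_j\Bigr)\to\mu_\omega(B)\prod_j\mu_\omega(U_j).
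\]
Since the measures $\mu_\omega$ have full support, they are all spreading for $(\cP,X)$ along $(n_k)$.

For each $\omega$ and each basic open set $U$, Lemma~\ref{lem:diffuse}(2) gives a compact set $E\subset U$ such that $\mu_\omega(\cdot\,|\,E)$ is $\omega$-diffuse. Apply Proposition~\ref{prop:main} to these measures, and then Lemma~\ref{lem:diffuse}(1). \qed

\medskip
The sets $E$, and hence $C$, may be taken inside any Borel set that has full measure for every $\mu_\omega$.

\subsection{Proof of Theorem~\ref{thm:gauge}}
Let $\mu$ be the uniform Bernoulli measure on the full shift, or the Gauss measure $dx/((1+x)\log2)$. In the second case we extend $T$ to a Borel map of $[0,1]$ and take $C$ inside the irrationals. In both cases $\mu$ is exact \cite{Ro}, hence weakly mixing. It has full support, and $\mu(B(x,r))\le3r$. So (1) implies (3) by Theorem~\ref{thm:wm}. Clearly (3) implies (2).

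Suppose that (1) fails, so that $\omega(r_k)\le Lr_k$ for some $L$ and some sequence $r_k\to0$. Cover an interval by intervals of length $r_k$, or a cylinder by cylinders of diameter in $(r_k/N,r_k]$. Letting $k\to\infty$ shows that $\cH^\omega\le L'\mu$ on intervals or cylinders, for some constant $L'$. Thus $\mu$-null sets are $\cH^\omega$-null.

Let $C$ be Xiong chaotic and fix $y\in X$. There is a sequence with $T^{q_k}x\to y$ for all $x\in C$. For every $\varepsilon>0$, the set $C$ therefore lies in $\liminf_kT^{-q_k}B(y,\varepsilon)$. This is a Borel set of measure at most $\mu(B(y,\varepsilon))\le3\varepsilon$. Hence $C$ is $\mu$-null and $\cH^\omega(C)=0$, so (2) fails. \qed

\begin{remark}
Section~\ref{sec:spread} does not use that the exponents are polynomials. Exact measures are mixing of all orders \cite{Ro}. So in Theorem~\ref{thm:gauge} one may replace $\cP$ by any countable family of integer sequences containing $\cL$, provided that the sequences tend to infinity and their pairwise differences tend to infinity in absolute value.
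\end{remark}

\section{Multiply Xiong chaotic sets in topologically weakly mixing systems}\label{sec:top}

Under the hypotheses of Theorem~\ref{thm:top}, an ergodic measure need not be spreading. Its conditional measures $\mu_x$ have the right entropy, but they need not have full support. We shall build a spreading measure by moving from one fibre to a nearby one, using different fibres for different targets. The next proposition lets us make finitely many such moves with a common time.

\subsection{Hitting times from sets of positive measure}

\begin{prop}\label{prop:hit}
Let $(X,T)$ be a topologically weakly mixing topological system, and let $\mu_1,\dotsc,\mu_m$ be ergodic measures with full support. Let $H_i$ be Borel sets with $\mu_i(H_i)>0$, and let $U_{ij}$ be non-empty open sets, for $1\le i\le m$ and $1\le j\le d$. Then
\begin{equation}\label{eq:hit}
\lim_{L\to\infty}\frac1L\sum_{n=1}^L\prod_{i=1}^m\mu_i\Bigl(H_i\cap\bigcap_{j=1}^dT^{-jn}U_{ij}\Bigr)>0.
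\end{equation}
\end{prop}

This is a measure-theoretic relative of Glasner's theorem \cite{Gl94} on the diagonal in minimal weakly mixing systems. Step 3 below is modelled on the continuity of dual functions on nilsystems \cite{HKbook}.

\begin{proof}
The map $T$ is onto, because it has a fully supported invariant measure. Passing to the natural extension preserves all hypotheses, so we assume that $T$ is a homeomorphism. Let $\pi_i\colon X\to(Y_i,S_i,\eta_i)$ be the factor of $\mu_i$ given by (N1). Put
\[
f_{i0}=\E_{\mu_i}(1_{H_i}|Y_i),\qquad f_{ij}=\E_{\mu_i}(1_{U_{ij}}|Y_i)\quad(1\le j\le d).
\]
These functions take values in $[0,1]$. By (N1), we may replace the $i$-th factor in \eqref{eq:hit} by $\int\prod_{j=0}^df_{ij}\circ S_i^{jn}\,d\eta_i$.

The support of $(\mathrm{id},\pi_i)_*\mu_i$ is closed and invariant, and it projects onto $X$ and onto $Y_i$. By (N4) it equals $X\times Y_i$. Hence
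\begin{equation}\label{eq:dense}
\int_Vf_{ij}\,d\eta_i=\mu_i(U_{ij}\cap\pi_i^{-1}V)>0\qquad\text{for $j\ge1$ and non-empty open }V\subset Y_i.
\end{equation}

\emph{Step 1: a uniquely ergodic joining.} Consider $\prod_iY_i^{d+1}$, with coordinates $w_a$ indexed by the pairs $a=(i,j)$, $0\le j\le d$. Let $R_i$ act as $S_i$ on the coordinates $(i,0),\dotsc,(i,d)$ and fix the others. Let $R$ act as $S_i^j$ on each coordinate $(i,j)$. These maps generate an action of $\mathbb Z^{m+1}$, which is an inverse limit of actions by translations on nilmanifolds.

Let $\Delta=\{w\colon w_{i0}=\dotsb=w_{id}\text{ for all }i\}$, and let $\lambda_0$ be the copy of $\eta_1\times\dotsb\times\eta_m$ on $\Delta$. The maps $R_1,\dotsc,R_m$ act minimally on $\Delta$. Therefore $\Lambda=\overline{\bigcup_{n\in\mathbb Z}R^n\Delta}$ is a single orbit closure. By (N2) it is minimal and distal, and it has a unique invariant measure $\lambda$.

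Every limit point of $\frac1L\sum_{n=1}^LR^n_*\lambda_0$ is invariant, so these averages converge to $\lambda$. They all have marginal $\eta_i$ in the coordinate $(i,j)$. Approximating in $L^1$ by continuous functions, we obtain
\begin{equation}\label{eq:join}
\lim_{L\to\infty}\frac1L\sum_{n=1}^L\prod_i\int\prod_jg_{ij}\circ S_i^{jn}\,d\eta_i=\int\prod_ag_a(w_a)\,d\lambda
\end{equation}
for all bounded measurable $g_a$. It remains to show that $\int\prod_af_a(w_a)\,d\lambda>0$.

\emph{Step 2: pairs of coordinates.} For distinct $a=(i,j)$ and $b=(i',j')$, and bounded $g,g'\ge0$, we claim that
\begin{equation}\label{eq:pair}
\int g(w_a)g'(w_b)\,d\lambda\le d\int g\,d\eta_i\int g'\,d\eta_{i'}.
\end{equation}
If $i\ne i'$, the two coordinates are independent by \eqref{eq:join}. If $i=i'$, put $r=|j-j'|\le d$, and let $\bar g$ be the conditional expectation of $g'$ on the $S_i^r$-invariant sets. By \eqref{eq:join} and the mean ergodic theorem, the left side of \eqref{eq:pair} is $\int g\bar g\,d\eta_i$. Ergodicity gives $\bar g\le\sum_{t<r}\bar g\circ S_i^t=r\int g'\,d\eta_i$, and the claim follows.

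\emph{Step 3: continuity.} Fix $a=(i,j)$, and apply (N3) to the coordinate map $\Lambda\to Y_i$, $w\mapsto w_a$. We get a continuous family $(\lambda_v)_{v\in Y_i}$ of measures on the fibres, and $\lambda=\int\lambda_v\,d\eta_i(v)$ by unique ergodicity. For a family $g=(g_b)_{b\ne a}$ of Borel functions with values in $[0,1]$, put
\[
D_g(v)=\int\prod_{b\ne a}g_b(w_b)\,d\lambda_v(w).
\]
If all $g_b$ are continuous, so is $D_g$. By \eqref{eq:pair},
\[
\|D_g-D_{g'}\|_{L^\infty(\eta_i)}\le d\sum_{b\ne a}\|g_b-g'_b\|_1.
\]
The measure $\eta_i$ has full support, so the $L^\infty$ norm of a continuous function is its supremum norm. Approximating each $g_b$ in $L^1$, we conclude that every $D_g$ agrees almost everywhere with a continuous function.

Suppose now that $j\ge1$ and $\int\prod_{b\ne a}g_b(w_b)\,d\lambda>0$. Then the continuous version of $D_g$ is positive on a non-empty open set. By \eqref{eq:dense},
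\[
\int f_a(w_a)\prod_{b\ne a}g_b(w_b)\,d\lambda=\int f_aD_g\,d\eta_i>0.
\]
Start from $\int\prod_if_{i0}(w_{i0})\,d\lambda=\prod_i\mu_i(H_i)>0$, and insert the functions $f_{ij}$ with $j\ge1$ one at a time. The integral stays positive at each step.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}
Here $\cJ=\cL$ and $Z=X$. Choose countably many fully supported ergodic measures whose entropies have supremum $h_*$. List as $(\mu_i,s_i,U_i)_{i\ge1}$ all triples formed by one of these measures, a rational number $s_i\in(0,h_{\mu_i}(T))$ and a set $U_i$ from a base.

\emph{Step 1: families of fibre measures.} Fix $i$ and omit it from the notation. For a Borel set $H$, write $\sigma^H_x=\mu_x(\cdot\,|\,H)$; this is defined for a.e.\ $x\in H$. If $P\in\Pi$, then $\sigma_x^{H\cap P}=\sigma_x^H$ for a.e.\ $x\in H\cap P$.

Apply Lemma~\ref{lem:bk} with an exponent $s'\in(s,h_\mu(T))$ to get $\varepsilon$ and the sets $H_M$. Since $\mu(U)>0$, we can choose $M$ and $\delta>0$ such that
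\[
H^0=\{x\in H_M\cap U\colon\mu_x(H_M\cap U)>\delta\}
\]
has positive measure. Let $\Psi_n$ be given by \eqref{eq:scale2}. For a.e.\ $x\in H^0$ and all $n\ge M$, we have $\Psi_n(\sigma_x^{H^0})\le\delta^{-1}e^{-(s'-s)n}$. Fix $n_0$ so large that these measures are good for the scale $(\Psi_n)_{n\ge n_0}$.

Call a Borel set $H\subset U$ \emph{admissible} if $\mu(H)>0$ and $\sigma^H_x$ is good for a.e.\ $x\in H$. Thus $H^0$ is admissible. If $H$ is admissible, so is $H\cap P$ whenever $P\in\Pi$ and $\mu(H\cap P)>0$.

Let $\mathcal G$ be the set of $\sigma\in M(X)$ with the following property: for every open neighbourhood $W$ of $\sigma$, some admissible $H$ satisfies $\sigma_x^H\in W$ for a.e.\ $x\in H$. For admissible $H$, the support of the image of $\mu|_H$ under $x\mapsto\sigma^H_x$ lies in $\mathcal G$. Hence
\begin{equation}\label{eq:inG}
\sigma_x^H\in\mathcal G\quad\text{for a.e. }x\in H.
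\end{equation}
In particular $\mathcal G\ne\emptyset$. Let $\mathcal K$ be the closed convex hull of $\mathcal G$. Each element of $\mathcal G$ is a limit of good measures carried by $U$. The measure of an open set is lower semicontinuous, and $B_n(y,\varepsilon/2)$ lies in the interior of $B_n(y,\varepsilon)$. So every $\nu\in\mathcal K$ satisfies
\begin{equation}\label{eq:K}
\supp\nu\subset\overline U,\qquad\nu(B_n(y,\varepsilon/2))\le e^{-sn}\quad(y\in X,\ n\ge n_0).
\end{equation}
We now restore the index and write $\mathcal G_i$ and $\mathcal K_i$.

\emph{Step 2: moving between fibres.}

\noindent\textbf{Claim.} Let $a$ range over a finite set. Suppose that $\sigma_a\in\mathcal G_{i(a)}$, that $W_a$ is an open neighbourhood of $\sigma_a$, and that $V_a\subset X^{\cL}$ is a box. Then for infinitely many $n$ there are $\sigma'_a\in\mathcal G_{i(a)}\cap W_a$ with $\sigma'_a(F_n^{-1}V_a)=1$ for all $a$.

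\noindent\textbf{Proof of the claim.} For each $a$, take a set $H_a$, admissible for $i(a)$, with $\sigma^{H_a}_x\in W_a$ for a.e.\ $x\in H_a$. By Proposition~\ref{prop:hit}, there are $c>0$ and $n_k\to\infty$ with
\[
\mu_{i(a)}(H_a\cap F_{n_k}^{-1}V_a)\ge3c\qquad\text{for all $a$ and }k.
\]
Fix $a$ and omit it from the notation. Write $G_k=F_{n_k}^{-1}V=\bigcap_{j\le d}T^{-jn_k}O_j$ with $O_j$ open. Put
\[
b_k(x)=\prod_{j\le d}\mu_{T^{jn_k}x}(O_j),
\]
which is a $\Pi$-measurable function. By Lemma~\ref{lem:relmix} we may pass to a subsequence, the same for all $a$, such that for a.e.\ $x$,
\begin{equation}\label{eq:decor}
\int_{H\cap G_k}\varphi\,d\mu_x-b_k(x)\int_H\varphi\,d\mu_x\to0\qquad\text{for all }\varphi\in C(X).
\end{equation}
Integrating the case $\varphi=1$ gives $\mu(H\cap G_k)-\int_Hb_k\,d\mu\to0$. Therefore the set $A_k=\{x\in H\colon b_k(x)\ge c\}$ has measure at least $c$ for large $k$.

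Let $P_k\in\Pi$ be the set of $x$ for which $\mu_x(H\cap G_k)>0$ and $\sigma_x^{H\cap G_k}$ is good and lies in $W$. Consider a typical $x\in H$ that belongs to infinitely many $A_k$. Along those $k$, \eqref{eq:decor} gives
\[
\sigma_x^{H\cap G_k}\to\sigma^H_x,\qquad\text{and eventually}\qquad\sigma_x^{H\cap G_k}\le(2/c)\,\sigma_x^H.
\]
By Lemma~\ref{lem:good}, almost every point therefore lies in only finitely many of the sets $A_k\setminus P_k$. So $\mu(A_k\setminus P_k)\to0$, and $\mu(P_k)>0$ for all large $k$.

For such $k$, the set $H'=H\cap G_k\cap P_k$ has positive measure and is admissible. By \eqref{eq:inG}, for a typical $x\in H'$ the measure $\sigma'=\sigma_x^{H'}$ lies in $\mathcal G\cap W$, and $\sigma'(G_k)=1$. Every large $k$ works for all $a$ at once, which proves the claim.

\emph{Step 3: a category argument.} Let $V_1,V_2,\dotsc$ be a base of boxes in $X^{\cL}$. Let $\varphi_1,\varphi_2,\dotsc$ be dense among the non-negative continuous functions on $X$. In the compact metrizable space $\prod_i\mathcal K_i$, let $\mathcal U_k$ be the set of $(\nu_i)$ such that, for some $n>k$,
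\begin{equation}\label{eq:baire}
\int_{F_n^{-1}V_l}\varphi_t\,d\nu_i>2^{-l}\int\varphi_t\,d\nu_i-\frac1k\qquad\text{for all }i,l,t\le k.
\end{equation}
The set $\mathcal U_k$ is open, because each $F_n^{-1}V_l$ is open.

To see that it is dense, it suffices to approximate a point $(\nu_i)$ in which $\nu_i=\sum_e\theta_{ie}\sigma_{ie}$ is a finite convex combination of elements of $\mathcal G_i$ for each $i\le k$. Apply the claim to the triples $a=(i,e,l)$ with $i,l\le k$, the measures $\sigma_{ie}$ and the boxes $V_l$. We get $n>k$ and measures $\sigma'_{iel}\in\mathcal G_i$, as close to $\sigma_{ie}$ as we wish, with $\sigma'_{iel}(F_n^{-1}V_l)=1$. Fix weights $\kappa_l\ge2^{-l}$ with $\sum_{l\le k}\kappa_l=1$, and put
\[
\nu_i'=\sum_e\theta_{ie}\sum_{l\le k}\kappa_l\,\sigma'_{iel}\quad(i\le k),\qquad\nu'_i=\nu_i\quad(i>k).
\]
Then $\nu_i'$ is close to $\nu_i$. For $i\le k$, the left side of \eqref{eq:baire} for $\nu'_i$ is at least $2^{-l}\sum_e\theta_{ie}\int\varphi_t\,d\sigma'_{iel}$, and this is close to $2^{-l}\int\varphi_t\,d\nu'_i$. So $(\nu_i')\in\mathcal U_k$ when the approximations are close enough.

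By Baire's theorem, there is a point $(\nu_i)\in\bigcap_k\mathcal U_k$. By \eqref{eq:baire}, the measures $\nu_i$ are spreading along a common sequence. By \eqref{eq:K}, $\nu_i$ is supported in $\overline{U_i}$ and is dynamically $s$-diffuse for every $s\in(0,s_i)$.

Apply Proposition~\ref{prop:main}, listing $\nu_i$ once for each rational $s\in(0,s_i)$. By Lemma~\ref{lem:diffuse}(1), the resulting set satisfies $h^B(C\cap\overline{U_i})\ge s_i$ for all $i$. Every non-empty open set contains the closure of a basic set, so the theorem follows. \qed

\begin{remark}
Unlike Theorems~\ref{thm:wm} and~\ref{thm:local}, Theorem~\ref{thm:top} is proved only along $\cL$. The bound \eqref{eq:pair} uses that the exponents are linear, and we do not know whether the theorem holds along $\cP$.
\end{remark}

\subsection{Systems with full entropy everywhere}
A continuous surjection has \emph{non-uniform specification} if for each $\varepsilon>0$ there is a function $g(n)=o(n)$ with the following property. Any finitely many orbit segments, placed in time so that segments of lengths $n$ and $n'$ are at least $g(n)+g(n')$ apart, are $\varepsilon$-shadowed by a single orbit.

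\begin{proof}[Proof of Corollary~\ref{cor:full}]
It suffices to show that $T$ is topologically weakly mixing and that $h_*=\htop(T)$. In case (1) this follows from the variational principle, since every invariant measure has full support. In case (2) it is the hypothesis.

In case (3), the natural extension also has non-uniform specification. A homeomorphism with this property realizes every aperiodic ergodic system of entropy less than $\htop(T)$ as a fully supported invariant measure; see \cite{Bu} and \cite[Theorem 1.5]{CM}. Apply this to Bernoulli shifts and project to $X$. We obtain fully supported mixing measures with entropy arbitrarily close to $\htop(T)$, which gives both assertions.

The statement on subshifts follows from $h^B=\dimh\cdot\log N$.
\end{proof}

\begin{example}\label{ex}
Fix $\delta>0$ and put $\theta=1/(1+\delta)$. Choose $N$ so large that $2N^\theta<N-1$. Let $X$ be the set of $x\in\{0,1,\dotsc,N-1\}^{\mathbb N}$ such that, whenever $x_n=1$ and $m<n$, at most $\theta(n-m)$ of the symbols $x_m,\dotsc,x_{n-1}$ are non-zero. This is a subshift. It contains all sequences that avoid the symbol $1$, so its entropy is at least $\log(N-1)$.

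If $w$ is a word of $X$, $y\in X$ and $L\ge\delta|w|$, then $w0^Ly\in X$, because $u\le\theta(u+L)$ for all $u\le|w|$. Thus $X$ is topologically exact, has dense periodic points, and has specification with gaps $\delta n+O(1)$. Since periodic points are dense, $X$ also has fully supported invariant measures with entropy arbitrarily close to $\htop(T)$.

Every point $x$ of a Xiong chaotic set has a dense orbit, so it contains the symbol $1$ infinitely often. For infinitely many $n$, the word $x_1\dotsm x_n$ then has at most $\theta n$ non-zero symbols. There are at most $2^nN^{\theta n}$ such words. Hence every Xiong chaotic set $C$ satisfies
\[
h^B(C)\le\log(2N^\theta)<\htop(T),
\]
and so $\dimh C<\dimh X$. Taking $\delta$ and $N$ large makes the ratio $\dimh C/\dimh X$ as small as we like.
\end{example}

\section{Multiply Xiong chaotic sets in systems of positive entropy}\label{sec:local}

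\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\mu_x$ be the conditional measures over $\Pi$, and put $Z_x=\supp\mu_x$. Then $x\in Z_x$ for a.e.\ $x$. We first show that, for a.e.\ $x$, the measure $\mu_x$ is spreading for $(\cP,Z_x)$ along a sequence $(n_k)$ with $T^{p(n_k)}x\to x$ for all $p\in\cP$.

Fix a countable algebra $\mathcal A$ of Borel sets containing a base. Enumerate $\mathcal A$, the set $\cP$, and the tuples $\tau=(B;U_1,\dotsc,U_d;p_1,\dotsc,p_d)$ with $B,U_j\in\mathcal A$ and distinct $p_j\in\cP$. By Lemma~\ref{lem:relmix}, the functions
\[
e_{\tau,n}(x)=\Bigl|\mu_x\Bigl(B\cap\bigcap_jT^{-p_j(n)}U_j\Bigr)-\mu_x(B)\prod_j\mu_{T^{p_j(n)}x}(U_j)\Bigr|
\]
tend to zero in measure as $n\to\infty$.

Given $k$, partition $X$ into sets $E$ of diameter less than $1/k$ on which $x\mapsto\mu_x(U)$ varies by less than $1/k$ for each of the first $k$ sets $U\in\mathcal A$. We claim that for a.e.\ $x\in E$ there is $n\ge k$ such that $T^{p(n)}x\in E$ for the first $k$ polynomials and $e_{\tau,n}(x)<1/k$ for the first $k$ tuples.

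Suppose that the set $E'\subset E$ where this fails has positive measure. By Theorem~\ref{thm:poly}(2), the set $E'\cap\bigcap_pT^{-p(n)}E'$, with $p$ running over the first $k$ polynomials, has measure bounded away from zero for infinitely many $n$. For a large such $n$, it contains a point where the first $k$ errors are less than $1/k$. This contradicts the definition of $E'$.

For a.e.\ $x$ we thus obtain a sequence $n_k\to\infty$, which we may take increasing, such that $T^{p(n_k)}x\to x$ for all $p\in\cP$ and
\[
\mu_x\Bigl(B\cap\bigcap_jT^{-p_j(n_k)}U_j\Bigr)\to\mu_x(B)\prod_j\mu_x(U_j)
\]
for every tuple. Open sets meeting $Z_x$ have positive $\mu_x$-measure, so $\mu_x$ is spreading for $(\cP,Z_x)$.

Let $G$ be the Borel set of $\mu$-generic points. For each rational $s\in(0,h_\mu(T))$, apply Lemma~\ref{lem:bk} with an exponent in $(s,h_\mu(T))$. For a.e.\ $x$, the set $G$ and each of the resulting unions $\bigcup_MH_M$ have full $\mu_x$-measure. So for each such $s$ and each basic open set $U$ meeting $Z_x$, there is a compact set $K\subset U\cap G$ such that $\mu_x(\cdot\,|\,K)$ is dynamically $s$-diffuse.

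Apply Proposition~\ref{prop:main} to these measures, with $z=x$. We get a $\sigma$-compact set $C_x\subset Z_x\cap G\cap\MProx(x,T)$ that is Xiong chaotic along $\cP$ with targets in $Z_x$. By Lemma~\ref{lem:diffuse}(1), $h^B(C_x\cap U)\ge h_\mu(T)$ for every open set $U$ meeting $Z_x$. The reverse inequality holds because $h^B(G)=h_\mu(T)$.
\end{proof}

\begin{remark}
A subshift on finitely many symbols has an ergodic measure of maximal entropy. So every one-sided subshift $X$ with $\dimh X>0$ contains a closed set $Z$ and a set $C\subset Z$, Xiong chaotic along $\cP$ with targets in $Z$, such that $\dimh(C\cap U)=\dimh X$ for every open set $U$ meeting $Z$. Example~\ref{ex} shows that one cannot always take $Z=X$, even when $X$ is topologically exact.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

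\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BH} F. Blanchard and W. Huang, \emph{Entropy sets, weakly mixing sets and entropy capacity}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 275--311.

\bibitem{Bo} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{Bu} D. Burguet, \emph{Topological and almost Borel universality for systems with the weak specification property}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2098--2115.

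\bibitem{CM} N. Chandgotia and T. Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\mathbb Z^d$-systems via specification and beyond}, Proc. Lond. Math. Soc. \textbf{123} (2021), 231--312; arXiv:1903.05716.

\bibitem{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem{Do} T. Downarowicz, \emph{Entropy in dynamical systems}, Cambridge University Press, 2011.

\bibitem{FHYZ} C. Fang, W. Huang, Y. Yi and P. Zhang, \emph{Dimensions of stable sets and scrambled sets in positive finite entropy systems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 599--628.

\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

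\bibitem{Gl75} S. Glasner, \emph{Relatively invariant measures}, Pacific J. Math. \textbf{58} (1975), 393--410.

\bibitem{Gl94} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{Gl03} E. Glasner, \emph{Ergodic theory via joinings}, American Mathematical Society, 2003.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{HKbook} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.

\bibitem{Ho} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{HLYZ} W. Huang, J. Li, X. Ye and X. Zhou, \emph{Positive topological entropy and $\Delta$-weakly mixing sets}, Adv. Math. \textbf{306} (2017), 653--683.

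\bibitem{Le} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\mathbb Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 215--225.

\bibitem{LLX} J. Li, J. L\"u and Y. Xiao, \emph{The Hausdorff dimension of multiply Xiong chaotic sets}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 3056--3077; arXiv:1904.00652.

\bibitem{LL} W. Liu and B. Li, \emph{Chaotic and topological properties of continued fractions}, J. Number Theory \textbf{174} (2017), 369--383.

\bibitem{Re} A. R\'enyi, \emph{On mixing sequences of sets}, Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 215--228.

\bibitem{Ro} V. A. Rokhlin, \emph{Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 499--530.

\bibitem{W} I. Wik, \emph{Some examples of sets with linear independence}, Ark. Mat. \textbf{5} (1964), 207--214.

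\bibitem{X95} J. Xiong, \emph{Hausdorff dimension of a chaotic set of shift of a symbolic space}, Sci. China Ser. A \textbf{38} (1995), 696--708.

\bibitem{XY} J. Xiong and Z. Yang, \emph{Chaos caused by a topologically mixing map}, Dynamical systems and related topics (Nagoya, 1990), World Scientific, 1991, 550--572.

\bibitem{Z} X. Zhang, \emph{Full topological entropy of Xiong chaotic sets beyond the specification property}, preprint (2026), arXiv:2608.29171.

\end{thebibliography}

\end{document}
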